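\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\K{\mathbf{k}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cc{\mathcal{C}}
\def\dd{\mathcal{D}}
\def\B{\mathcal{B}}
\def\w{\mathcal{W}}
\def\n{\mathcal{N}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\Q{\mathcal{Q}}
\def\ainf{A_\infty}
\def\HH{\mathrm{HH}}
\def\CC{\mathrm{CC}}
\def\coev{\mathrm{coev}}
\def\rmod{\mathrm{mod}\text{-}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Y.~Gao's theorem that the negatively wrapped Fukaya category of a Liouville pair with a full stop is a categorical formal completion of the partially wrapped Fukaya category. The proof rests on Abouzaid's Cardy relation and on the filtration by intersection number with the stop. It uses no formal punctured neighborhoods, no homological smoothness and no Calabi--Yau property. It also shows that the stop need not be assumed non-degenerate.
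\end{abstract}

\title{The Cardy relation and the formal completion along a stop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of \cite{Gao}, which identifies a Floer-theoretic formal neighborhood of a stop with an algebraic one.

Let $(\bar X,F)$ be a Liouville pair with $\dim\bar X=2n$ and stop $F_0\subset\partial_\infty\bar X$. We consider the partially wrapped, the fully wrapped and the \emph{negatively wrapped} Fukaya categories
\[
\cc=\w(\bar X,F_0),\qquad \w=\w(\bar X),\qquad \n=\n(\bar X,F_0).
\]
The last of these was introduced in \cite{Gao}. Its morphisms are generated by the positive chords that miss the stop and by all negative chords. There are inclusion functors $q:\cc\to\w$ and $j:\cc\to\n$.

Let $\dd\subset\cc$ be the full subcategory on the image of the cup functor $\w(F)\to\cc$. Efimov's \emph{categorical formal completion} $\widehat\w_F$ of $\cc$ along $\dd$ is the essential image of the restricted Yoneda functor $\kappa:\cc\to\rmod\dd$. The stop is \emph{full} if $\cc$ is proper. It \emph{satisfies stop removal for the pair} if $q$ induces a quasi-equivalence $\cc/\dd\to\w$. The manifold $\bar X$ is \emph{non-degenerate} if the unit lies in the image of the open-closed map $\mathcal{OC}:\HH_{*-n}(\w)\to SH^*(\bar X)$.

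\begin{thm}\label{thm:main}
Let $(\bar X,F)$ be a Liouville pair, and work over any commutative ring.
\begin{enumerate}[label=(\roman*)]
\item The assignment $L\mapsto\n(-,L)|_\dd$ defines an $\ainf$-functor
\[
\Psi:\n(\bar X,F_0)\to\widehat\w_F
\]
with $\Psi\circ j\simeq\kappa$. This property determines $\Psi$ up to quasi-isomorphism.
\item If $\bar X$ is non-degenerate, and $F$ is a full stop satisfying stop removal for the pair, then $\Psi$ is a quasi-equivalence.
\end{enumerate}
\end{thm}

This contains Theorems 1.1 and 4.1 of \cite{Gao}, in which $F$ is also required to be non-degenerate. We do not treat the variant \cite[Theorem 1.4]{Gao}, which assumes a bound on the Reeb dynamics.

Part (ii) amounts to the vanishing of all morphisms of $\cc$-modules from $\w(-,K)$ to shifts of $\n(-,L)$. We prove this in three steps.
\begin{enumerate}[label=(\arabic*)]
\item Intersection with the stop gives a complete multiplicative filtration of $\n$. Its first quotient $\n_0$ is the cone of a bimodule map $t:\cc^\vee[-n]\to\cc$.
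\item A Hochschild class that hits the unit gives a right inverse to $t$ on $\w(-,K)$. Hence $\w(-,K)$ has no morphisms to any $\n_0$-module.
\item The graded pieces of $\n(-,L)$ are $\n_0$-modules, and the vanishing passes to the limit.
\end{enumerate}

We take as given the construction of the three categories, which is needed to state the theorem, together with the compactness, gluing and orientation theory on which it rests. Apart from standard properties of these categories, the one Floer-theoretic theorem we quote is the Cardy relation of \cite{Abo}. It concerns $\w$ alone.

\subsection{Relation with earlier work}

The proof in \cite{Gao} places $\n$ and $\widehat\w_F$ in two exact sequences of categories and compares the quotients. One sequence requires smoothness of $\cc$ and Efimov's description of the formal punctured neighborhood of infinity \cite{Ef2}. The other requires a non-properness theorem for non-compact Lagrangians. The quotients are identified by the theorem of Ganatra--Gao--Venkatesh \cite{GGV}, which in turn depends on Ganatra's Calabi--Yau theorem \cite{Gan}. None of these results is used here.

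The closest algebraic work is that of Kuwagaki--Shende \cite{KS}. They compute morphisms in the punctured neighborhood from morphisms out of the modules $\w(-,K)$, and we adopt this point of view. They assume that $\cc$ is smooth and proper and that its Serre functor preserves $\dd$, which they verify in the Weinstein setting. Proposition \ref{prop:split} allows us to do without smoothness and without any information on the Serre functor.

Several other ingredients have known sources. The filtration is Sylvan's \cite{Syl}, and was extended to $\n$ in \cite{Gao}. The functor $\cc\to\n_0$ is a noncommutative divisor with section $t$ in the sense of Seidel \cite{Sei2,Sei6}, who also studies localization along $t$. The link between continuation maps and disks with two outputs comes from \cite{GGV}. Viewing Hochschild classes as transformations involving the Serre functor is standard \cite{CW}, as is the notion of a complete module \cite{DG}. What we add is the splitting in step (2) and its combination with the filtration.

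\subsection{Relation with homological mirror symmetry}

Suppose the pair is mirror to a variety $Y$ with an anticanonical divisor $Z$. Then $t$ corresponds to the section $\omega_Y\to\mathcal O_Y$ defining $Z$, the category $\n_0$ to $\mathcal O_Z$, and $\n$ to $\varprojlim\mathcal O_Y/\mathcal I_Z^p$. The right inverse in step (2) is the volume form on $Y\setminus Z$. Our argument imitates the usual proof that an adically complete module is derived complete. This picture is motivation only.

\subsection*{Overview of paper}
The algebra is in \S\ref{sec:algebra}. In \S\ref{sec:fukaya} we recall the Fukaya categories, filter $\n$, and compare $t$ with Abouzaid's coproduct. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}.

\section{Completion along a subcategory}\label{sec:algebra}

\subsection{Algebraic preliminaries}

Fix a commutative ring $\K$. Categories and modules are $\ainf$ and cohomologically unital. All gradings, including that of Hochschild homology, are cohomological. Tensor products and morphism complexes of modules are given by bar constructions.

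In this section $\cc$ is any small category whose morphism complexes are semi-free over $\K$. This is automatic over a field, and in general it ensures that the bar constructions we use compute derived functors. We call $\cc$ \emph{proper} if its morphism complexes are perfect. Each such complex $V$ is then homotopy equivalent to a bounded complex of finitely generated projectives. In particular $V^\vee\otimes U\to\hom_\K(V,U)$ is a homotopy equivalence for every complex $U$.

A bimodule $P(x,y)$ is contravariant in $x$ and covariant in $y$. Put
\[
Y_L=\cc(-,L),\qquad Y^L=\cc(L,-),\qquad \cc^\vee(x,y)=\cc(y,x)^\vee ,
\]
so that $\cc^\vee(L,-)=Y_L^\vee$. For a left module $P$ and a right module $M$, the bimodule $P\otimes M$ has Hochschild complex $\CC_*(\cc,P\otimes M)=M\otimes_\cc P$.

Let $\dd\subset\cc$ be a full subcategory and $q:\cc\to\B=\cc/\dd$ the quotient. Write $B_L=\B(-,L)$ and $B^L=\B(L,-)$. By the construction of the quotient \cite{Dr}, \cite[\S3.1]{GPS1}, there is an exact triangle of $\cc$-bimodules
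\begin{equation}\label{eq:quotient}
\cc\otimes_\dd\cc\longrightarrow\cc\xrightarrow{\ q\ }\B\xrightarrow{\ [1]\ }.
\end{equation}

\begin{lem}\label{lem:quotient}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For a right $\cc$-module $M$, the Yoneda map $M(K)\to\hom_\dd(Y_K|_\dd,M|_\dd)$ is a quasi-isomorphism if and only if $\hom_\cc(B_K,M)$ is acyclic.
\item If $P$ is a $\B$-bimodule, a morphism $\B\to P$ in the derived category of $\cc$-bimodules is determined by its composite with $q$.
\item The map $\HH_*(\cc,\B)\to\HH_*(\B)$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply $\hom_\cc(-,M)$ to the triangle $Y_K|_\dd\otimes_\dd\cc\to Y_K\to B_K$, and use the Yoneda lemma and tensor-hom adjunction.

The bar complex $\cc\otimes_\dd\cc$ is built by sums, shifts and cones from the bimodules $Y^d\otimes Y_{d'}$ with $d,d'\in\dd$. The complex of morphisms from such a bimodule to $P$ is $P(d',d)\simeq0$, which gives (ii).

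Similarly $\B\otimes_\cc(\cc\otimes_\dd\cc)\simeq0$, so $\B\otimes_\cc\B\simeq\B$ by \eqref{eq:quotient}. Now (iii) follows from $\CC_*(\cc,\B)\simeq\CC_*(\B,\B\otimes_\cc\B)$.
\end{proof}

\subsection{The formal completion and complete modules}

\begin{defn}
The formal completion $\widehat\cc_\dd$ is the essential image of the functor $\kappa:\cc\to\rmod\dd$, $L\mapsto Y_L|_\dd$. A right $\cc$-module $M$ is complete if $\hom_\cc(B_K,M)$ is acyclic for every object $K$.
\end{defn}

The definition of $\widehat\cc_\dd$ in \cite{Gao}, which follows \cite{Ef1}, uses the Yoneda image of $\dd$ in place of $\dd$. The two versions agree by the Yoneda lemma.

\begin{lem}\label{lem:functor}
Let $j:\cc\to\n$ be a functor which is the identity on objects. Suppose that $\cc(d,L)\to\n(d,L)$ is a homotopy equivalence whenever $d\in\dd$.
\begin{enumerate}[label=(\roman*)]
\item The assignment $L\mapsto\n(-,L)|_\dd$ defines an essentially surjective functor $\Psi:\n\to\widehat\cc_\dd$ with $\Psi j\simeq\kappa$. Any functor $\Psi':\n\to\widehat\cc_\dd$ with $\Psi'j\simeq\kappa$ is quasi-isomorphic to $\Psi$.
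\item If each $\n(-,L)$ is complete as a $\cc$-module, then $\Psi$ is a quasi-equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\Psi$ be the Yoneda embedding of $\n$ followed by restriction to $\dd$. The functor $j$ induces a natural transformation $\kappa\to\Psi j$, whose components are homotopy equivalences by hypothesis. This gives the first assertion.

A functor $\Psi'$ as in the statement gives a map of bimodules
\[
\n(d,L)\to\hom_\dd(\Psi'jd,\Psi'L)\simeq\hom_\dd(\kappa d,\Psi'L)\simeq(\Psi'L)(d),
\]
for $d\in\dd$ and $L\in\n$. Its composite with $\cc(d,L)\to\n(d,L)$ is identified with the Yoneda quasi-isomorphism $\cc(d,L)\to\hom_\dd(\kappa d,\kappa L)$. So it is a quasi-isomorphism, which says that $\Psi\simeq\Psi'$.

(ii) The composite
\[
\n(K,L)\xrightarrow{\ \Psi^1\ }\hom_\dd(\Psi K,\Psi L)\xrightarrow{\ \sim\ }\hom_\dd(\kappa K,\Psi L)
\]
is the map of Lemma \ref{lem:quotient}(i) for $M=\n(-,L)$. Hence $\Psi^1$ is a quasi-isomorphism.
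\end{proof}

\subsection{A splitting from Hochschild homology}

Now suppose that $\cc$ is proper. For a left module $P$, the evaluation map $P\otimes Y_L\to\hom_\K(Y_L^\vee,P)$ is a quasi-isomorphism of bimodules. A Hochschild cochain with values in its target is the same thing as a pre-morphism of left modules $Y_L^\vee\to P$. We obtain isomorphisms, natural in $P$,
\begin{equation}\label{eq:transpose}
H^*\hom_\cc(Y_L^\vee,P)\cong\HH^*(\cc,P\otimes Y_L)\cong H^*\hom_{\cc\text{-}\cc}(\cc,P\otimes Y_L).
\end{equation}
The second is the usual comparison of Hochschild cochains with bimodule morphisms. For these coefficients it sends a cocycle $c$ to the morphism
\begin{equation}\label{eq:twopointed}
(a_k,\dots,\underline{a_i},\dots,a_1)\longmapsto\sum_{0\le l<i}\pm\big(\mu_P(a_k,\dots,a_{l+1},\,\cdot\,)\otimes1\big)\,c^l(a_l,\dots,a_1),
\end{equation}
where the underlined input belongs to the diagonal bimodule. The identity of $Y_L^\vee$ corresponds under \eqref{eq:transpose} to the action map
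\[
\coev:\cc\to\hom_\K(Y_L,Y_L)\simeq Y_L^\vee\otimes Y_L .
\]

Let $t:\cc^\vee[-n]\to\cc$ be a morphism in the derived category of bimodules. It restricts to morphisms of left modules $t_L:Y_L^\vee[-n]\to Y^L$. By naturality, $t_L$ corresponds under \eqref{eq:transpose} to
\begin{equation}\label{eq:delta}
\delta_L=(t_L\otimes1)\circ\coev:\ \cc\to Y^L\otimes Y_L[n].
\end{equation}

\begin{prop}\label{prop:split}
Suppose there are a class $\sigma\in\HH_{-n}(\B)$ and, for every object $L$, a morphism of $\B$-bimodules $\Delta_L:\B\to B^L\otimes B_L[n]$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\Delta_L\circ q=\pm(q\otimes q)\circ\delta_L$ in the derived category of $\cc$-bimodules;
\item the composition map $\mu:B_L\otimes_\B B^L\to\B(L,L)$ sends $(\Delta_L)_*\sigma$ to $\pm1_L$ in cohomology.
\end{enumerate}
Then for every $K$ the morphism
\[
1\otimes t:\ B_K\otimes_\cc\cc^\vee[-n]\longrightarrow B_K\otimes_\cc\cc\simeq B_K
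\]
has a right inverse in the derived category of right $\cc$-modules.
\end{prop}

\begin{proof}
The statement is invariant under quasi-equivalence. We may therefore assume that $\cc$ is a dg category and that $\B$ is its Drinfeld quotient. By Lemma \ref{lem:quotient}(iii), $\sigma$ lifts to a cycle $\tilde\sigma\in\CC_*(\cc,\B)$.

We first construct a map in the opposite direction to $1\otimes t$. Consider the bimodules
\[
\E_{L,K}(x,y)=\hom_\K\big(\cc(y,L),\B(x,K)\big),
\]
and put $S_K(L)=\CC_*(\cc,\E_{L,K})$. Then $S_K$ is a right dg $\cc$-module in the variable $L$. By properness, the natural maps $\tau:Y_L^\vee\otimes B_K\to\E_{L,K}$ are quasi-isomorphisms. They induce a quasi-isomorphism $\tau:B_K\otimes_\cc\cc^\vee\to S_K$.

Each $m\in\B(L,K)$ defines a map of $\cc$-bimodules
\[
\rho_m:\B\to\E_{L,K},\qquad \rho_m(b)(a)=(-1)^{|a||b|}\,m\,a\,b .
\]
The assignment $m\mapsto\rho_m$ is a chain map. By associativity, it commutes with the right action of $\cc$ on $L$ and with the left action of $\B$ on $K$. So $s_K(m)=(\rho_m)_*\tilde\sigma$ defines a morphism of right $\cc$-modules $s_K:B_K\to S_K[-n]$, natural in $K\in\B$. Put
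\[
\theta_K=(1\otimes t)\circ\tau^{-1}\circ s_K:\ B_K\to B_K .
\]
It suffices to show that $\theta_K$ is an isomorphism.

Take first $K=L$ and $m=1_L$. By construction, $\theta_L(1_L)=\mu(\gamma_*\tilde\sigma)$, where
\[
\gamma=(q\,t_L\otimes1)\circ\tau^{-1}\circ\rho_{1_L}:\ \B\to B^L\otimes B_L[n].
\]
The formula for $\rho_{1_L}$ shows that $\tau^{-1}\rho_{1_L}q=(1\otimes q)\circ\coev$. Thus $\gamma q=(q\otimes q)\delta_L$. By (a) and Lemma \ref{lem:quotient}(ii) we have $\gamma=\pm\Delta_L$, and (b) gives $\theta_L(1_L)=\pm1_L$.

Finally, any class $m\in H^*B_K(L)$ is the image of $1_L$ under postcomposition with $m$. Naturality of $\theta$ gives
\[
\theta_K(m)=\pm\, m\cdot\theta_L(1_L)=\pm m,
\]
with a sign depending only on $L$ and the degree of $m$. So $\theta_K$ is an isomorphism on cohomology.
\end{proof}

\section{The Fukaya categories of a Liouville pair}\label{sec:fukaya}

\subsection{The wrapped categories}

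We use quadratic Hamiltonians and Floer data compatible with the stop, as in \cite{Syl} and \cite[\S3]{Gao}. The stop determines a divisor $F\subset\bar X$, which bounds a hypersurface $R=F\times\R_{>0}$. The divisor is almost complex and the Hamiltonian vector fields are tangent to it. Every chord $x$ has intersection number $\iota(x)\ge0$ with $R$.

The complex $\w(K,L)$ is generated by the chords from $K$ to $L$. The objects of $\cc$ are the Lagrangians that avoid $F\cup R$, and $\cc(K,L)\subset\w(K,L)$ is generated by the chords with $\iota(x)=0$. The action filtration shows that both complexes are semi-free. Objects of $\dd$ lie in a sector $F\times\C_{\mathrm{Re}\ge0}$ around the stop, so they are zero in $\w$ \cite{GPS2}.

Non-degeneracy will enter through the following result.

\begin{thm}[{Abouzaid \cite[Proposition 1.3 and the proof of Theorem 1.1]{Abo}}]\label{thm:cardy}
Counting disks with two adjacent outputs and any number of inputs, one of them distinguished, defines a morphism of $\w$-bimodules
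\[
\Delta_L:\w\to\w(L,-)\otimes\w(-,L)[n].
\]
As maps $\HH_{*-n}(\w)\to HW^*(L,L)$, one has
\[
\mu\circ(\Delta_L)_*=(-1)^{n(n+1)/2}\,\mathcal{CO}\circ\mathcal{OC}.
\]
The closed-open map $\mathcal{CO}:SH^*(\bar X)\to HW^*(L,L)$ sends the unit to $1_L$.
\end{thm}

Abouzaid works with finitely many objects, which is enough because a Hochschild cycle involves only finitely many. As usual, the homotopy class of $\Delta_L$ does not depend on the Floer data.

\subsection{The negatively wrapped category and its filtration}

We recall the definition from \cite[\S\S3.4--3.5]{Gao}, which restricts a construction of \cite{GGV}. As a graded module,
\begin{equation}\label{eq:N}
\n(K,L)=\w(L,K)^\vee[1-n]\ \oplus\ \cc(K,L).
\end{equation}
We call the chords in the second summand \emph{positive} generators. We call the dual chords $x^\vee$ in the first summand, which is a direct product, \emph{negative} generators.

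The operation $\mu^k_\n$ counts maps from disks with punctures $z_0,\dots,z_k$, decorated as the popsicles of \cite{AS}. At a puncture labelled by a negative generator, the roles of input and output are exchanged. Thus a negative input $x^\vee$ is a geometric output asymptotic to $x$, and a negative output is a geometric input.

If $z_l$ is a negative input, the geodesic from $z_0$ to $z_l$ may carry one marked point, called a sprinkle. When the output is positive, all these geodesics carry one. When the output is negative, all but one of them do. Each coefficient of $\mu^k_\n$ is a finite sum, even when the inputs are infinite sums. The positive generators form the subcategory $\cc$, and the quotient complex $\n(K,L)/\cc(K,L)$ is $\w(L,K)^\vee[1-n]$ with the dual differential.

Put $\F^0=\n$. For $p\ge1$, let $\F^p(K,L)$ be the product of the lines spanned by the negative generators $x^\vee$ with $\iota(x)\ge p$.

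\begin{lem}\label{lem:filtration}
We have $\n(K,L)=\varprojlim_p\n(K,L)/\F^p(K,L)$ in each degree, and
\[
\mu^k_\n(\F^{p_k},\dots,\F^{p_1})\subset\F^{p_1+\dots+p_k}.
\]
Consequently $\n_0=\n/\F^1$ is an $\ainf$-category, and each $\F^p(-,L)/\F^{p+1}(-,L)$ is a right $\n_0$-module.
\end{lem}

\begin{proof}
The first assertion holds because the negative summand is a direct product. For the second we use Sylvan's argument \cite[Lemma 3.13]{Syl}. Let $u:S\to\bar X$ be one of the maps being counted. Its boundary conditions avoid $F\cup R$, and $\partial R=F$. Hence
\begin{equation}\label{eq:positivity}
\sum_{\text{geometric inputs}}\iota(x)-\sum_{\text{geometric outputs}}\iota(x)=u\cdot F\ge0 .
\end{equation}
The inequality is positivity of intersections in $S\times\bar X$, between the pseudoholomorphic graph of $u$ and the almost complex hypersurface $S\times F$.

Positive inputs contribute zero to \eqref{eq:positivity}. So if the output is $x_0^\vee$, then $\iota(x_0)$ is at least the sum of $\iota$ over the negative inputs. If the output is positive, that sum is zero. This proves the inclusion, and the stated algebraic structures follow from it.

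It remains to check units. The homotopy between multiplication by the unit of $\cc$ and the identity, on $\cc$ and on $\w^\vee$, counts strips, to which \eqref{eq:positivity} also applies. The unit therefore acts invertibly on the cohomology of $\n$ and of each graded piece. Being idempotent, it acts as the identity.
\end{proof}

In the notation of \cite{Gao}, the category $\n_0$ is $\n_{>-1}(\bar X,F_0)$.

\subsection{The first quotient and the coproduct}

The structure of $\n_0$ as a $\cc$-bimodule involves only operations with at most one negative input. These count three kinds of domain:
\begin{enumerate}[label=(\Alph*)]
\item no negative input: the ordinary disks that define $\cc$;
\item one negative input and a negative output: disks with one geometric output and no sprinkle;
\item one negative input and a positive output: disks with two geometric outputs and one sprinkle on the geodesic joining them.
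\end{enumerate}

\begin{prop}\label{prop:geometry}
Suppose that $\cc$ is proper. There is an exact triangle of $\cc$-bimodules
\begin{equation}\label{eq:divisor}
\cc^\vee[-n]\xrightarrow{\ t\ }\cc\longrightarrow\n_0\xrightarrow{\ [1]\ }
\end{equation}
whose second arrow is the inclusion. For every $L$, the morphism $\delta_L$ of \eqref{eq:delta} satisfies $\Delta_L\circ q=\pm(q\otimes q)\circ\delta_L$, where $\Delta_L$ is Abouzaid's coproduct.
\end{prop}

\begin{proof}
Fix the Floer data on the domains (A). By the usual continuation argument, changing the consistent data on (B) and (C) changes the bimodule $\n_0$ by a quasi-isomorphism which is the identity on $\cc$. The interpolating data are taken compatible with the stop, so that \eqref{eq:positivity} applies to them.

After a cyclic relabelling of its punctures, a domain (B) is a domain (A), and we give it the same Floer datum. The operations (B) are then the transposes of the operations of $\cc$. Thus $\n_0/\cc$ is the bimodule $\cc^\vee[1-n]$. This gives \eqref{eq:divisor}, with $t$ counting the domains (C).

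The restriction $t_L$ counts those domains (C) in which the two geometric outputs are adjacent, with the label $L$ between them. Identify such a domain with $\R\times[0,1]$, with the negative input at $-\infty$ and $z_0$ at $+\infty$. Translate it so that the sprinkle is at $(0,\frac12)$. One boundary line is labelled $L$. The other carries inputs $a_l\in\cc(L_{l-1},L_l)$ at positions $s_l$. So the space of domains with $k\ge0$ such inputs is
\[
\Q_k=\{s_1<\dots<s_k\}\subset\R^k .
\]
Recording both geometric outputs gives elements
\[
c^k(a_k,\dots,a_1)\in\cc(L,L_k)\otimes\cc(L_0,L).
\]
Here only finitely many pairs of outputs occur, by the action estimate, and both outputs lie in $\cc$ by \eqref{eq:positivity}. By definition, $t_L(a_k,\dots,a_1,\phi)$ is obtained by applying $\phi\in\cc(L_0,L)^\vee$ to the second factor. So $c$ is the Hochschild cocycle corresponding to $t_L$ under \eqref{eq:transpose}, and $\delta_L$ is represented by \eqref{eq:twopointed} with $P=Y^L$.

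Now distinguish an input $a_i$. The wall $\{s_i=0\}\subset\Q_k$ is the space of disks with two adjacent outputs and $k$ inputs, which is the space of domains defining $\Delta_L$. The Floer data on $\Q_k$ restrict to data on the walls that are consistent with (A), and for generic choices these are regular. We may use them to define $\Delta_L$.

Let $h(a_k,\dots,\underline{a_i},\dots,a_1)$ count the rigid maps whose domain lies in the region $\{s_i\ge0\}$. The boundary points of the corresponding one-dimensional moduli spaces are of five types.
\begin{enumerate}[label=(\arabic*)]
\item Consecutive inputs collide, or a strip breaks off at one input. This gives the terms $h(\dots,\mu(\dots),\dots)$.
\item The inputs $a_1,\dots,a_l$ with $0\le l<i$ break off at $-\infty$. The module structure of $Y_L$ is applied to the output of $h$.
\item The inputs $a_{l+1},\dots,a_k$ with $i\le l\le k$ break off at $+\infty$. The module structure of $Y^L$ is applied to the output of $h$.
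\item The inputs $a_{l+1},\dots,a_k$ with $0\le l<i$ break off at $+\infty$. Since $a_i$ is among them, the remaining component ranges over all of $\Q_l$. This gives the $l$-th term of \eqref{eq:twopointed}.
\item The domain reaches the wall $s_i=0$. This gives $\Delta_L(a_k,\dots,\underline{a_i},\dots,a_1)$.
\end{enumerate}
In (2) and (3), an empty set of inputs means that a Floer strip breaks off. The input $a_i$ cannot escape to $-\infty$ because $s_i\ge0$, so the list is complete.

Give each region the orientation of $\Q_k$, and give each wall its boundary orientation. These orientations are compatible with gluing. The walls are connected, so a compatible system of orientations on them is determined by the one-point wall with $k=1$. Ours therefore agrees with that of \cite{Abo} up to an overall sign.

The terms (1)--(3) make up the differential of $h$ in the complex of bimodule morphisms. Hence $h$ is a homotopy between \eqref{eq:twopointed} and the restriction of $\pm\Delta_L$ to $\cc$.
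\end{proof}

\section{Proof of the equivalence}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $d\in\dd$. Since $d$ is zero in $\w$, the semi-free complex $\w(L,d)$ is contractible, and so is its dual. By \eqref{eq:N}, the inclusion $\cc(d,L)\to\n(d,L)$ is a homotopy equivalence. Now apply Lemma \ref{lem:functor}(i).
\end{proof}

From here on we assume the hypotheses of Theorem \ref{thm:main}(ii). Stop removal lets us identify $\B=\cc/\dd$ with $\w$.

\begin{prop}\label{prop:complete}
Every right $\n_0$-module $M$ is complete as a $\cc$-module.
\end{prop}

\begin{proof}
Choose $\sigma\in\HH_{-n}(\w)$ with $\mathcal{OC}(\sigma)=1$, and let $t$ be as in \eqref{eq:divisor}. Condition (a) of Proposition \ref{prop:split} holds by Proposition \ref{prop:geometry}, and condition (b) holds by Theorem \ref{thm:cardy}. So the first arrow of the exact triangle
\[
B_K\otimes_\cc\cc^\vee[-n]\xrightarrow{\ 1\otimes t\ }B_K\xrightarrow{\ \eta\ }B_K\otimes_\cc\n_0\xrightarrow{\ [1]\ }
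\]
has a right inverse, and therefore $\eta=0$.

Since $M$ is an $\n_0$-module, any morphism of $\cc$-modules $f:B_K\to M[r]$ factors as
\[
B_K\xrightarrow{\ \eta\ }B_K\otimes_\cc\n_0\xrightarrow{\ f\otimes1\ }M[r]\otimes_\cc\n_0\longrightarrow M[r],
\]
where the last arrow is the action of $\n_0$. Thus $f=0$, and $\hom_\cc(B_K,M)$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Fix $K$ and $L$, and put $M_p=\n(-,L)/\F^p(-,L)$. By Lemma \ref{lem:filtration}, $M_p$ is a finite iterated extension of $\n_0$-modules. So $\hom_\cc(B_K,M_p)$ is acyclic by Proposition \ref{prop:complete}. The same lemma gives
\[
\hom_\cc\big(B_K,\n(-,L)\big)=\varprojlim_p\,\hom_\cc(B_K,M_p).
\]
The transition maps are surjective, because $M_{p+1}\to M_p$ splits as a map of graded $\K$-modules. The limit of a surjective tower of acyclic complexes is acyclic. Hence $\n(-,L)$ is complete, and $\Psi$ is a quasi-equivalence by Lemma \ref{lem:functor}(ii).
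\end{proof}

\begin{rem}
The functor in \cite[\S4.3]{Gao} is described by the same popsicles as ours, but with only the summand $\cc(d,L)$ of $\n(d,L)$ retained. We have kept the other summand. Although it is contractible, the projection that deletes it need not be a module map, and by Lemma \ref{lem:filtration} the truncated counts vanish on $\F^1$. The theorem does not depend on a chain-level formula: by the uniqueness in part (i), part (ii) applies to every functor $\n\to\widehat\w_F$ that restricts to $\kappa$ on $\cc$.
\end{rem}

\end{document}
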